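\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\x}{\times}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Orb}{\mathsf{O}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\clc}{\mathrm{clc}_p}
\newcommand{\topic}[1]{\par\vspace{0.1in}\noindent$\blacktriangleright$ #1\par\vspace{0.1in}}

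\begin{document}

\title[Homotopy actions and topological stacks]
{Homotopy actions of finite groups are realized by topological stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every homotopy coherent action of a finite group on a simply
connected finite complex is equivalent to an action by homeomorphisms on a
Euclidean neighborhood retract. After multiplication by a 3-torus, the retract
can be taken compact. Hence every homotopy type with finite fundamental group
and homotopy finite universal cover belongs to a finite dimensional, locally
contractible Deligne-Mumford topological stack. In the compact statement the
torus cannot be omitted, and smooth orbifolds do not suffice. We also show
that every $p$-profinite homotopy type with finite cohomology is that of a
cohomologically locally connected compact subset of a Euclidean space.
\end{abstract}

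\maketitle
\tableofcontents

\section{Introduction}

Noohi \cite{No1} gave orbifolds, graphs of groups and complex algebraic stacks
a common homotopy theory by regarding them as topological stacks. His
uniformization theorem concerns connected, locally path connected, semilocally
1-connected Deligne-Mumford topological stacks. Such a stack is the quotient
$[Y/G]$ of a space by a discrete group exactly when its inertia groups inject
into its fundamental group. Its homotopy type is then the Borel construction
$Y_{hG}$ \cite{No2}. In this paper we go the other way, from homotopy types to
stacks.

\topic{Which homotopy types come from stacks?}

The question has content only if the stack is required to be finite
dimensional. Suppose $X$ has finite fundamental group $G$ and its universal
cover is equivalent to a finite complex $F$. Then $X$ amounts to a
{\em homotopy action} of $G$ on $F$, that is, a fibration over $BG$ with fiber
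$F$. Usually $X$ has cohomology in infinitely many degrees. A finite
dimensional model must account for this by inertia, and so must have fixed
point sets, although none are given. Our main result is that a model always
exists. Recall that a Euclidean neighborhood retract (ENR) is a finite
dimensional, locally compact, locally contractible, separable metrizable space.

\begin{thm}\label{T:main}
Let $G$ be a finite group and $F$ a simply connected finite complex with a
homotopy action of $G$. Let $G$ act trivially on the torus $\bbT^3$.
\begin{itemize}
\item[$\mathbf{i.}$] There are an action of $G$ on a compact ENR $Y$ and a
homotopy equivalence $Y_{hG}\simeq F_{hG}\x\bbT^3$ over $BG$.
\item[$\mathbf{ii.}$] There are an action of $G$ on an ENR $Y'$ and a homotopy
equivalence $Y'_{hG}\simeq F_{hG}$ over $BG$.
\end{itemize}
In both cases all stabilizers have prime power order.
\end{thm}

\begin{cor}\label{C:main}
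Let $X$ be a connected CW complex with finite fundamental group. Then
$X\x\bbT^3$ is the homotopy type of the quotient stack of a compact ENR by a
finite group if and only if the universal cover of $X$ is homotopy equivalent
to a finite complex.
\end{cor}

The fixed sets of these actions are in general wild. The next theorem says how
varied they can be. The term $\clc$ means cohomologically locally connected
mod $p$.

\begin{thm}\label{T:padic}
Let $K$ be a $p$-profinite space whose total mod $p$ cohomology is finite
dimensional.
\begin{itemize}
\item[$\mathbf{i.}$] $K$ is the $p$-profinite homotopy type of a finite
dimensional, compact, metrizable $\clc$ space $S$.
\item[$\mathbf{ii.}$] $S\x S^1$ is the fixed set of an action of $\bbZ/p$ on a
simply connected compact ENR.
\end{itemize}
\end{thm}

It follows that Corollary \ref{C:main} is false for compact smooth orbifolds,
with a torus of any dimension (Example \ref{E:orbifolds}). So the generality
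of \cite{No1}, where the local groups act by arbitrary homeomorphisms, is
needed. We do not prove that $Y$ can be taken to be a manifold, and we do not
treat fibers with infinite fundamental group.

\topic{What was known?}

Cooke \cite{Co} showed that a homotopy action can be replaced by an honest one
on a complex which is in general infinite dimensional. Finite dimensional
models are classical when the action can be taken free (Wall \cite{Wa}) and
when the fiber is aspherical (Serre, see \cite[VIII.3]{Bro}). Jones's converse
to Smith theory \cite{Jo} and its descendants, such as \cite{CWY} and, for
Hilbert cube manifolds, \cite{vMW}, build an action around a fixed set supplied
in advance. For actions on homotopy spheres see the survey \cite{HY}. If one
insists on a given manifold, realization can fail \cite{KRW}.

Lannes \cite{La} and Dwyer--Wilkerson \cite{DW1,DW2} proved that homotopy
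actions obey Smith theory, with $p$-adic homotopy fixed points in place of
fixed sets. Theorem \ref{T:main} uses their work and supplies the finite
dimensional action that it suggests. We know of no earlier proof, even for
$G=\bbZ/2$. Quinn \cite[Section 4]{Qn} has suggested that mod $p$ homology
manifolds might give a geometric form to $p$-complete manifold theory.
Theorem \ref{T:padic} is a statement of this kind for homotopy types.

\topic{Where do the fixed sets come from?}

Homotopy fixed point spaces are finite complexes with $p$-adic attaching maps.
We trade these maps for inertia, replacing each such complex by a finite
complex of free pro-$p$ groups. This rests on Quillen's simplicial profinite
groups \cite{Q}. A free pro-$p$ group, in turn, has a geometric model: the
compactified mapping telescope of the $p$-covers of a graph. Gluing these
models gives the singular set. We then attach infinitely many free cells, of
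decreasing size, to make it locally contractible. Three finiteness obstructions
arise on the way, and each costs a circle. Two are removed by Mather's trick
\cite{Ma}, and one by a version of the Eilenberg swindle of controlled topology.

\topic{Structure of the paper}

Part I is homotopy theory. Section \ref{S:review} recalls $p$-profinite spaces,
and Section \ref{S:cells} gives homotopy fixed points a finite cell structure.
Section \ref{S:groups} introduces complexes of free pro-$p$ groups and arranges
that they map to $F$ itself, not just to its completion.

Part II is geometry. Section \ref{S:compacta} turns complexes of groups into
compact spaces, and Section \ref{S:ENR} enlarges these to ENRs. The theorems
are proved in Section \ref{S:proof}, and Section \ref{S:examples} contains
examples.

\section{Notation and conventions}

Throughout, $G$ and $F$ are as in Theorem \ref{T:main}, $F_n$ is the $n$th
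Postnikov section of $F$, and $p$ is a prime. Cohomology has coefficients in
$\Fp$ unless others are shown. It is \v{C}ech cohomology for topological spaces
and continuous cohomology for pro-spaces and profinite groups.

In Part I, a space is a homotopy type, categories are $\infty$-categories, and
(co)limits are homotopy (co)limits. A map is $n$-connected if its fibers are
$(n-1)$-connected. A {\bf compactum} is a {\em finite dimensional} compact
metrizable space. For a topological $G$-space $Y$, a {\bf homotopy equivariant
map} $Y\to F$ is a point of $\Map(Y,F)^{hG}$, or equivalently a map
$Y_{hG}\to F_{hG}$ over $BG$. ``Almost all'' means all but finitely many.

\part{$p$-adic models}

\section{Quick review of $p$-profinite spaces}\label{S:review}

A space is {\bf $p$-finite} if it has finitely many components, each with
finitely many nonzero homotopy groups, all finite $p$-groups. A
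{\bf $p$-profinite space} is a pro-object in $p$-finite spaces. We write
$\hat A$ for the completion of a space or compactum $A$, so that
$\Map(\hat A,K)=\Map(A,K)$ for $p$-finite $K$. We omit the hat on spheres,
discs and tori. Homotopy groups of a $p$-profinite space $K$ are those of its
space of points $\Map(*,K)$. We use the following standard facts
\cite{AM,BK,Lu,Mo}.

\begin{itemize}
\item[$\mathbf{P1.}$] Cochains detect equivalences. They take colimits to
limits and cofiltered limits to colimits.
\item[$\mathbf{P2.}$] Cochains take fiber products to tensor products. Hence
base change preserves finite colimits.
\item[$\mathbf{P3.}$] Let $K\to L$ be a map of $p$-profinite spaces with
degreewise finite cohomology, and let $H^i(L,K)=0$ for $i<n$. Then the map is
$(n-1)$-connected, and the dual $H_n(L,K)$ of $H^n(L,K)$ is spanned by cells
$(D^n,S^{n-1})\to(L,K)$. If $n\geq2$ and $L$ is connected, each class is
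represented by one cell.
\item[$\mathbf{P4.}$] For a simple space $A$ of finite type,
$\pi_i\hat A=\pi_iA\otimes\bbZ_p$, and $\hat A$ is the limit of a functorial
tower of $p$-finite spaces.
\end{itemize}

The main input is the following theorem.

\begin{thm}[Lannes, Dwyer--Wilkerson]\label{T:Lannes}
Let $E$ be an elementary abelian $p$-group, and let $X$ be a cofiltered limit
of $p$-finite spaces with $E$-action. Suppose $H^*X$ is finite dimensional.
Then so is $H^*(X^{hE})$, and $H^*_EX\to H^*(BE\x X^{hE})$ becomes an
isomorphism after inverting the Bocksteins of the nonzero elements of $H^1(E)$.
\end{thm}

Indeed $H^*(X^{hE})=\operatorname{Fix}H^*_EX$ by \cite{La,Mo}, and the two
assertions hold for Fix of any finitely generated unstable $H^*(E)$-module
\cite{DW1,LZ}. By induction, $H^*(X^{hP})$ is finite dimensional for such an
action of any finite $p$-group $P$.

\section{Cell structures on homotopy fixed points}\label{S:cells}

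In this section we show that, apart from a finiteness obstruction, homotopy
fixed points form a finite equivariant complex.

Let $\Orb$ be the category of orbits $G/P$, where $P$ is a $p$-subgroup,
possibly trivial. A {\bf $p$-adic $G$-space} $Z$ is a contravariant functor
$G/P\mapsto Z^P$ from $\Orb$ to $p$-profinite spaces. It is {\bf finite} if it
is obtained from $\emptyset$ by attaching finitely many cells $G/P\x D^j$. By
forming mapping cylinders, any map between finite objects is obtained by
attaching finitely many cells.

\begin{prop}\label{P:cells}
Let $X$ be a cofiltered limit of $p$-finite spaces with $G$-action, with $H^*X$
finite dimensional, and put $Z^P=X^{hP}$. Then $Z\x\bbT^m$ is finite for some
$m$. If $G$ is trivial we can take $m=0$.
\end{prop}

\begin{proof}
We treat the conjugacy classes of $p$-subgroups one at a time, in order of
decreasing size. Suppose $K$ is finite and $K\to Z'=Z\x\bbT^a$ is an
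equivalence at the subgroups already treated. Let $P$ be the next one, put
$W=N_G(P)/P$, and let $C$ be the cochain complex of $(Z'^P,K^P)$. Its total
cohomology is finite dimensional.

We claim that $C$ is perfect over $\Fp W$. Let $E=Q/P$ be a nontrivial
elementary abelian subgroup of $W$. The maps $Z'^Q\to Z'^P$ and $K^Q\to K^P$
induce isomorphisms on localized $E$-equivariant cohomology, the first by
Theorem \ref{T:Lannes} and the second by induction on cells. Since
$K^Q\simeq Z'^Q$, the support of the finitely generated $H^*(E)$-module
$H^*_E(Z'^P,K^P)$ is a proper subvariety of $E\otimes\bar{\mathbb F}_p$.

This module has compatible Steenrod operations. By Serre's theorem \cite{Se},
its support is a union of subspaces $E'\otimes\bar{\mathbb F}_p$ with
$E'\subseteq E$. Supports are compatible with restriction to subgroups
\cite[Chapter 5]{Be}, so the previous paragraph, applied to $E'$, forces
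$E'=1$. Thus $C$ is perfect over every elementary abelian subgroup. The claim
follows from Chouinard's theorem \cite[Chapter 5]{Be}.

Now multiply $K\to Z'$ by a circle. For a component $c$ of $Z'^P$, with
stabilizer $W_c$, the relative chain complex over $c$ is perfect over
$\Fp W_c$ and has class zero in $K_0$. Each new cell $G/P\x D^j$ mapping to $c$
adds one free generator to it, and does not affect the subgroups already
treated. By $\mathbf{P3}$, finitely many such cells kill the relative homology
in degrees at most $n$. For large $n$ only one module remains, in degree $n+1$.
It is perfect, hence projective, and its class is that of a free module, so it
is free. Attach cells along a basis, and do this for every $W$-orbit of
components. The map is now an equivalence at $P$, by $\mathbf{P1}$.

If $G$ is trivial, all modules are free and no circle is needed.
\end{proof}

\section{Complexes of free pro-$p$ groups}\label{S:groups}

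This section has two subsections. In the first we replace $p$-adic cells by
free pro-$p$ groups. In the second we do so compatibly with an integral map
to $F$.

\subsection{Approximation of finite complexes}

Let $\Free$ be the full subcategory of $p$-profinite spaces on the $B\Pi$, where
$\Pi$ is a finitely generated free pro-$p$ group, possibly trivial. Thus
$B\Pi=\hat\Gamma$ for a finite wedge of circles $\Gamma$. We write
$\Pi=\Pi(0)\supseteq\Pi(1)\supseteq\cdots$ for the Frattini series, and we also
write $B\Pi$ for the presheaf on $\Free$ that it represents. Spaces are
regarded as constant presheaves. The inclusion of $\Free$ extends to a colimit
preserving functor $\B\mapsto\hat\B$ from presheaves to $p$-profinite spaces.
Its right adjoint is given by $(\Sing K)(B\Pi)=\Map(B\Pi,K)$.

\begin{defn}
A {\bf finite complex of groups} is a presheaf of spaces on $\Free$ built from
finitely many cells $B\Pi\x D^j$. We call $j$ the dimension of the cell. A
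{\bf finite $G$-complex of groups} is a presheaf on $\Orb\x\Free$ built from
finitely many cells $G/P\x B\Pi\x D^j$.
\end{defn}

\begin{lem}\label{L:approx}
Let $K$ be a $p$-profinite space built from finitely many cells of dimension at
most $m$, where $m\geq1$. Then there are a finite complex of groups $\B$ of
dimension at most $m$ and an objectwise $m$-connected map $\B\to\Sing K$ which
induces $\hat\B\simeq K$.
\end{lem}

\begin{proof}
We first show that each component of $K$ is a colimit $|B\Pi_\bullet|$ of
$p$-profinite spaces, where $\Pi_\bullet$ is a simplicial pro-$p$ group, each
$\Pi_n$ is finitely generated free, and the normalized complex of
$H^1(\Pi_\bullet)$ vanishes in degrees $\geq m$.

For such a group, $\mathbf{P1}$ shows that $|B\Pi_\bullet|$ is the limit of the
completions of the spaces $B|\Pi_\bullet/\Pi_\bullet(k)|$. Their homotopy groups
are finite $p$-groups. Hence the space of points of $|B\Pi_\bullet|$ is the
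classifying space of $\Pi_\bullet$ regarded as a simplicial {\em discrete}
group.

We now argue by induction on the cells. A 0-cell gives the trivial group. A
1-cell gives a wedge, which corresponds to a levelwise free pro-$p$ product. For
$j\geq1$, the attaching map of a $(j+1)$-cell is represented by a pointed
simplicial map $\Delta^{j-1}/\partial\to\Pi_\bullet$. Kill it by freely
adjoining a generator in degree $j$, together with its degeneracies. The
resulting square of classifying spaces is a pushout in each degree, and its
realization is the attachment of the cell.

So assume $K=|B\Pi_\bullet|$. For a wedge $\Gamma$ of $r$ circles,
$\Map(\Gamma,BH)$ is the homotopy quotient of $H^r$ by conjugation. This
commutes with realization of simplicial groups $H$. Therefore $\Sing K$ is the
colimit of the {\em presheaves} $B\Pi_\bullet$.

Let $\B$ be their colimit over $\Delta_{\leq m}^{op}$. It maps $m$-connectedly
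to the full colimit. It is also a colimit over the poset of faces of $\Delta^m$
\cite[Lemma 1.2.4.17]{HA}, so it is finite of dimension at most $m$. Finally,
$\hat\B\to K$ is an equivalence by $\mathbf{P1}$, since the normalized complex
of $H^*(\Pi_\bullet)$ vanishes above degree $m$.
\end{proof}

\subsection{Integral maps}

From now on $Z^P=\hat F^{hP}$ and $Z_n^P=(\hat F_n)^{hP}$. Define presheaves on
$\Orb\x\Free$ by
$$\U_n^P(B\Pi)=\Big(\varinjlim_k\Map\big(B(\Pi/\Pi(k)),F_n\big)\Big)^{hP},
\qquad \U=\varprojlim_n\U_n.$$
Completion gives maps $\U_n\to\Sing Z_n$ and $\U\to\Sing Z$. We want to map
complexes of groups to $\U$. It is easier to map them to the following presheaf,
which depends on an integer $N\geq4$:
$$\T=\Sing Z\x_{\Sing Z_N}R,\qquad R^P=(F_N)^{hP}.$$
Here $R^P$ is constant on $\Free$.

\begin{lem}\label{L:lift}
Let $\B$ be a finite $G$-complex of groups of dimension at most $N-2$. If a map
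$\B\to\Sing Z$ lifts to $\T$, then it lifts to $\U$.
\end{lem}

\begin{proof}
Put $\T_n=\Sing Z\x_{\Sing Z_n}\U_n$. The limit of this tower is $\U$, and
constant maps give $\T\to\T_N$. It suffices to show that $\T_n\to\T_{n-1}$ is
objectwise $(n-3)$-connected for $n>N$.

Let $C$ be the complex of continuous cochains of $P\x\Pi$ with coefficients in
the discrete module $\pi_nF$. Lifts from $F_{n-1}$ to $F_n$ are governed by
$C[n]$, and lifts from $\hat F_{n-1}$ to $\hat F_n$ by its derived
$p$-completion. So lifts from $\T_{n-1}$ to $\T_n$ are governed by the fiber
$\operatorname{RHom}(\bbZ[1/p],C)[n]$ of the completion map. The cohomology of
$\Pi$ with discrete coefficients vanishes above degree 2. By transfer, $|P|$
kills $H^s(C)$ for $s>2$. Hence $\operatorname{RHom}(\bbZ[1/p],C)$ has no
cohomology above degree 3, as required.
\end{proof}

\begin{lem}\label{L:cell}
Let $\B\to\T$ be a map from a finite $G$-complex of groups. Suppose that
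$\hat\B\to Z$ is extended to $K=\hat\B\cup(G/P\x D^j)$. Then there is a
factorization $\B\to\B'\to\T$ with $\hat\B'\simeq K$ under $\hat\B$ and over $Z$,
where $\B'$ is obtained by attaching finitely many cells of dimension at most
$j+1$.
\end{lem}

\begin{proof}
We first compare $R^P$ with $Z_N^P$. For $s>0$ the groups $H^s(P;\pi_nF)$ are
finite $p$-groups, and do not change when $\pi_nF$ is completed. By induction
along the Postnikov tower, $R^P\to Z_N^P$ is bijective on $\pi_0$ and on
$\pi_1$, which is finite. The higher homotopy groups of $R^P$ are finitely
generated, and the map tensors them with $\bbZ_p$. Thus, at every base point,
$\Omega R^P$ has finite type, and its completion is $\Omega Z_N^P$ by
$\mathbf{P4}$.

The map $D^j\to Z^P\to Z_N^P$ is homotopic to the constant map at the image of
some $r\in R^P$. So the cell lifts to the fibers over $r$:
$$S^{j-1}\to(\hat\B^P)_r,\qquad D^j\to Z^P_r.$$
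Let $\B_r$ be the fiber of the map of presheaves $\B^P\to R^P$. A map from a
representable presheaf to a constant one factors through a point. Hence a cell
$B\Pi\x D^i$ of $\B^P$ contributes either nothing or $B\Pi\x D^i\x\Omega R^P$ to
$\B_r$. It follows that $\B_r$ has finitely many cells in each dimension. By
$\mathbf{P2}$ and induction on the cells of $\B^P$, its completion is
$(\hat\B^P)_r$.

Let $\B_0$ be the $j$-skeleton of $\B_r$. By $\mathbf{P3}$ the attaching map
lifts to $\hat\B_0$, and we obtain
$$K_0=\hat\B_0\cup D^j\longrightarrow Z_r^P.$$
The space $K_0$ is built from finitely many cells of dimension at most $j+1$.
Let $\B_1\to\Sing K_0$ be given by Lemma \ref{L:approx} with $m=j+1$. For
dimension reasons, $\B_0\to\Sing K_0$ lifts to $\B_1$. Moreover $\B_1$ maps to
$\Sing Z_r^P$, which is the fiber of $\T^P\to R^P$, compatibly with $\B_0$. Take
$\B'=\B\cup_{G/P\x\B_0}(G/P\x\B_1)$.
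\end{proof}

\begin{prop}\label{P:model}
There are a finite $G$-complex of groups $\B$ and a map $\B\to\U\x S^1$ such that
the completion of the associated infinite cyclic cover $\tilde\B$ maps to $Z$ by
an equivalence.
\end{prop}

\begin{proof}
By Proposition \ref{P:cells}, some $K=Z\x\bbT^m$ is finite. Let $e$ be the
composite $K\to Z\to K$ of the projection and an inclusion. It is a map over
$Z$. The maps $\emptyset\to K$ and $(e,1)\colon K\amalg K\to K$ are obtained by
attaching finitely many cells, say of dimension at most $d$. Only now do we
choose $N$, namely $N=d+4$.

Repeated use of Lemma \ref{L:cell} gives finite $G$-complexes of groups over
$\T$, of dimension at most $d+1$, and two maps $\B'\rightrightarrows\B''$ over
$\T$ whose completions are $e$ and $1$. Let $\B$ be their coequalizer. It has
dimension at most $d+2$ and maps to $\T\x S^1$. By Lemma \ref{L:lift} it maps to
$\U\x S^1$. The completion of $\tilde\B$ is the doubly infinite telescope of
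$e$, which is $Z$.
\end{proof}

\part{Topological realization}

\section{From complexes of groups to compacta}\label{S:compacta}

In this section we replace each free pro-$p$ group by a compactum. The models
are enlarged as we go, so that homomorphisms become inclusions.

\begin{defn}
A compactum is $\clc$ if every closed neighborhood $U$ of a point contains a
closed neighborhood $U'$ of that point with $\tilde H^*(U)\to\tilde H^*(U')$ zero.
\end{defn}

Equivalently, $H^*(C')\to H^*(C)$ has finite rank whenever $C$ and $C'$ are closed
and $C\subseteq\operatorname{int}C'$ \cite[II.17]{Bre}. This form, with
Mayer--Vietoris and an intermediate neighborhood, shows that an adjunction space
$A_1\cup_{A_0}A_2$ of three $\clc$ compacta is a $\clc$ compactum. The product of
a $\clc$ compactum with a finite polyhedron is also $\clc$.

A {\bf $\Pi$-torsor} on a compactum $L$ is a compatible system of principal
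$\Pi/\Pi(k)$-covers $L_k\to L$. This is the same as a map $\hat L\to B\Pi$.
Torsors can be glued along finite closed covers.

\begin{lem}\label{L:extend}
Let $L$ be a $\clc$ compactum with a $\Pi$-torsor. Then $L$ is a closed subset
of a $\clc$ compactum $J$ to which the torsor extends, in such a way that
$\hat J\to B\Pi$ is an equivalence.
\end{lem}

\begin{proof}
Write $B\Pi=\hat\Gamma$, with covers $\Gamma_k\to\Gamma$. By the definition of
the Frattini series, $\tilde H^*(\Gamma_k)\to\tilde H^*(\Gamma_{k+1})$ is zero.
Put $M_k=(L_k\x\Gamma_k)/\Pi$, a bundle over $L$ with fiber $\Gamma_k$. Form the
mapping telescope of
$$\Gamma\longleftarrow M_0\longleftarrow M_1\longleftarrow\cdots.$$
The part from $M_0$ on maps properly to $L\x[0,\infty)$. Use this map to add
$L\x\{\infty\}$, and call the result $J$. It is compact and metrizable, and
finite dimensional by the sum theorem. On $M_k$ the pullbacks of $L_k$ and
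$\Gamma_k$ are canonically isomorphic. Using $\Gamma_k$ up to level $k$ and $L_k$
from level $k$ on, we extend the torsor to $J$.

For closed $U\subseteq L$, let $J(U,k)$ be the part of $J$ over $U\x[k,\infty]$.
It is the inverse limit of the finite telescopes in which $M_l|_U$ is collapsed
to $U$. So $H^*(J(U,k),M_k|_U)$ is the colimit over $l$ of the relative
cohomology of $M_l|_U\to U$. This vanishes by the Vietoris--Begle theorem,
because $\varprojlim\Gamma_l$ is mod $p$ acyclic. Therefore
$$H^*(J(U,k))\cong H^*(M_k|_U).$$
Taking $U=L$ and $k=0$ gives $H^*J\cong H^*\Gamma\cong H^*(B\Pi)$.

Away from $L$, the space $J$ is locally a finite telescope, hence $\clc$. At a
point of $L$ the sets $J(U,k)$ form a basis of neighborhoods. Shrink $U$ so that
$L_{k+1}$ is trivial over it, and choose $U'\subseteq U$ as in the definition.
Then $J(U',k+1)\subseteq J(U,k)$ has the same effect on reduced cohomology as
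$U'\x\Gamma_{k+1}\to U\x\Gamma_k$, namely zero.
\end{proof}

\begin{prop}\label{P:compactum}
Let $\B$ be a finite $G$-complex of groups.
\begin{itemize}
\item[$\mathbf{i.}$] There is a $\clc$ compactum $S$ with a $G$-action whose
stabilizers are $p$-groups, such that $\hat S$ is the value of $\hat\B$ at $G/1$.
\item[$\mathbf{ii.}$] For $\B$ as in Proposition \ref{P:model}, there are also an
invariant map $S\to S^1$, with infinite cyclic cover $\tilde S$, and a homotopy
equivariant map $S\to F$ inducing $H^*F\cong H^*\tilde S$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of part {\em ($\mathbf{i}$)}]
First, $\B$ is a colimit of representables indexed by a finite simplicial set.
To see this, suppose a presheaf is so indexed by $I$. Its right fibration is
obtained from $I$ by filling right horns, and the attaching sphere of a new cell
meets only finitely many of the fillers. Add these and one more simplex to $I$.
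By \cite[Tag 02NB]{Ke} we may then take $I$ to be a finite poset:
$$\B=\operatorname*{colim}_{i\in I}\,O_i\x B\Pi_i,\qquad O_i\in\Orb.$$

We construct a diagram of closed inclusions of $\clc$ compacta $A_i$, with
compatible $\Pi_i$-torsors inducing $\hat A_i\simeq B\Pi_i$. Suppose $A_j$ is
defined for $j<i$. Let $L_i$ be the strict colimit of these spaces. Their
torsors induce a $\Pi_i$-torsor on $L_i$, and we let $A_i\supseteq L_i$ be given
by Lemma \ref{L:extend}. The lemma applies because the colimit over any downward
closed subset is $\clc$: adding a maximal element $j$ to such a subset attaches
$A_j$ along $L_j$.

Let $S$ be the Bousfield--Kan homotopy colimit of the $G$-spaces $O_i\x A_i$. It
is built by finitely many adjunctions, so it is a $\clc$ compactum, and it has
the stated stabilizers and completion.

\vspace{0.1in}
\noindent{\em Proof of part} ($\mathbf{ii}$). The map $\B\to S^1$ is a map
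$|I|\to S^1$, and we compose it with $S\to|I|$. If $\tilde I$ is the associated
covering of posets, then $\tilde S$ and $\tilde\B$ are the colimits over
$\tilde I$. The map $\B\to\U$ and the torsors give a point of
$$\varprojlim_n\,\lim_{i\in I}\Map(O_i\x A_i,F_n)^{hG}
=\varprojlim_n\Map(S,F_n)^{hG}=\Map(S,F)^{hG}.$$
The last equality holds because $S$ is finite dimensional. Finally, the cochains
of $\tilde S$ are the limit over $\tilde I$ of the cochains of $O_i\x B\Pi_i$. By
Proposition \ref{P:model}, these are the cochains of $F$.
\end{proof}

\section{A converse to local Smith theory}\label{S:ENR}

By Smith theory, the fixed set of $\bbZ/p$ on an ENR is $\clc$. In this section,
which is independent of Part I, we prove a converse.

\begin{thm}\label{T:ENR}
Let $G$ act on a $\clc$ compactum $S$, with $p$-groups as stabilizers. Then
$S\x S^1$ is a closed invariant subset of a compact ENR $Y$ with $G$-action, and
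its complement is a locally finite free $G$-CW complex.
\end{thm}

We use Hurewicz's theorem \cite{Hu,Ne}: a compact metrizable space which is
$LC^1$, and locally acyclic in integral \v{C}ech homology through degree $k$, is
$LC^k$. Steenrod homology surjects onto \v{C}ech homology \cite{Me}. So an $LC^1$
compactum which is locally acyclic in Steenrod homology is an ENR.

\subsection{An equivariant projection onto the cycles}

Embed $S$ equivariantly in an invariant cube $D_0$ in a permutation
representation of $G$. Put $D=D_0\x[0,1]$, with $S\subseteq D_0\x0$, and let
$V=D\setminus S$. For any ball $U$ of $D$, the set $U\setminus S$ is star-shaped.
Triangulate $V$ equivariantly and locally finitely, so that the diameters of the
simplices tend to zero and stabilizers fix simplices pointwise. Any neighborhood
of $S$ contains almost all simplices. In particular, almost all have $p$-groups
as stabilizers.

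Let $EG$ be a free contractible $G$-complex with finite skeleta and base vertex
$v$. Put $n=\dim D+3$, and let $W$ be the $n$-skeleton of $V\x EG$. A cell
$\sigma\x\epsilon$ {\bf lies over} $\sigma$. Let $C_*$ be the complex of possibly
infinite integral chains of $V\x EG$, and let $\Z\subseteq C_n$ be the cycles. The
{\bf support} $|c|$ of a chain is the union of the closed simplices over which
its cells lie.

A chain contraction of $EG$ to $v$ gives a nonequivariant operator
$h\colon C_i\to C_{i+1}$. It sends a cell over $\sigma$ to a chain over $\sigma$,
vanishes on $V\x v$, and satisfies $\partial h+h\partial=1$ modulo chains in
$V\x v$. In particular $z=\partial hz$ for every cycle of degree greater than
$\dim D$.

A family of chains $u(e)$, indexed by the cells or simplices of some dimension,
is {\bf small} if, for each $\varepsilon>0$, almost all $e$ satisfy
$\diam(|e|\cup|u(e)|)<\varepsilon$. A small family is locally finite, so $u$
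extends linearly to infinite chains.

\begin{lem}\label{L:rho}
There is a small equivariant map $\rho\colon C_n\to\Z$ with
$\rho\,\partial e=\partial e$ for almost all $(n+1)$-cells $e$ of $V\x EG$.
\end{lem}

\begin{proof}
Let $\HH^i$ be the group of small $i$-cochains on $V$ with values in $\Z$, modulo
those vanishing on almost all simplices. This is a complex of $G$-modules in
degrees $0,\dots,\dim D$.

We claim that $p$ acts invertibly on its cohomology. For a closed ball $U$
centered in $S$, the locally finite homology $H_i^{lf}(U\setminus S;\Fp)$ is dual
to $\tilde H^{i-1}(U\cap S)$. Since $S$ is compact and $\clc$, for every
$\varepsilon$ there is a $\delta$ such that infinite mod $p$ cycles in a
$\delta$-ball about a point of $S$ bound in the concentric $\varepsilon$-ball.
This holds simplicially, since simplices near $S$ have small diameter. It also
holds for the mapping cone $C'$ of multiplication by $p$ on infinite integral
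chains of $V$.

By induction on degree, we can therefore choose for almost every generator $g$ of
$C'$ a filling $\kappa g$ of the cycle $g-\kappa\partial g$, so that $\kappa$ is
small. Put $\kappa g=0$ for the other generators. Composition with $\kappa$
preserves small cochains, and it preserves cochains which vanish almost
everywhere. It contracts the cone of $p$ on $\HH^*$, which proves the claim.

So $p$ acts invertibly on the hypercohomology $H^{n+1}(G;\HH^*)$. On the other
hand, each $\HH^i$ is a finite sum of modules coinduced from $p$-subgroups, so a
power of $p$ kills $H^{>0}(G;\HH^i)$. As $n+1>\dim D$, a power of $p$ kills
$H^{n+1}(G;\HH^*)$. This group is therefore zero. It is computed by small
equivariant $\Z$-valued cochains on $V\x EG$, modulo those vanishing almost
everywhere. Hence the cocycle $e\mapsto\partial e$ is the coboundary of some
$\rho$.
\end{proof}

\subsection{Pushing cycles towards $S$}

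We cut $\rho$ into finite pieces.

\begin{lem}\label{L:push}
There are finite invariant sets of simplices $A_0\subseteq A_1\subseteq\cdots$
exhausting $V$, and equivariant maps $\rho_j\colon C_n\to\Z$ for $j\geq1$, with the
following properties. Put $\phi_j=1-\rho_j$, and let $\Z^j$ consist of the cycles
having no cell over a simplex of $A_j$.
\begin{itemize}
\item[$\mathbf{i.}$] For each cell $e$, the cycle $\rho_j(e)$ is finite and lies in
$\Z^{j-1}$. It is zero for almost all $e$, and for all $e$ over $A_j$. If it is
nonzero, then $\diam(|e|\cup|\rho_j(e)|)<4^{-j}$.
\item[$\mathbf{ii.}$] $\phi_j(\Z^j)\subseteq\Z^{j+1}$, and $\phi_j=1$ on $\Z^{j+2}$.
\item[$\mathbf{iii.}$] Every $\phi_j$ preserves every $\Z^k$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A$ be a finite invariant set of simplices. For one cell $e$ in each orbit,
write $\rho(e)=c'+c''$, where $c'$ is the part lying over simplices with a face in
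$A$. Put $\rho^A(e)=\partial hc'$ and extend equivariantly. Then $\rho^A(e)$ is a
finite cycle, supported in $|\rho(e)|$ and zero for almost all $e$. The difference
$\rho(e)-\rho^A(e)$ is a translate of $\partial hc''$, so it has no cell over $A$.

Choose $A_0$ so that the exceptional cells of Lemma \ref{L:rho} lie over it. Then
$\rho z=\rho\,\partial hz=z$ for $z\in\Z^0$. We shall put $\rho_j(e)=0$ if $e$ lies
over $A_j$, and $\rho_j(e)=\rho^{A_{j+1}}(e)$ otherwise. Thus $\rho_{j-2}$ is known
once $A_{j-1}$ is chosen. Choose $A_j$ so large that, for every $e$ not over it,
$|\rho(e)|$ misses the simplices of $A_{j-1}$, we have
$\diam(|e|\cup|\rho(e)|)<4^{-j}$, and $\rho_{j-2}(e)=0$ if $j\geq3$.

This gives ($\mathbf{i}$). It gives ($\mathbf{ii}$) because
$\phi_j=\rho-\rho^{A_{j+1}}$ on $\Z^j$. Part ($\mathbf{iii}$) follows from
($\mathbf{i}$) if $k<j$, and from ($\mathbf{ii}$) if $k\geq j$.
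\end{proof}

\subsection{Construction of the ENR}

Think of $S^1=\bbR/\bbZ$ as time, and let $\Theta_j$ be the set of odd multiples of
$2^{-j}$. We modify $W\x S^1$ so that a cycle passing a time in $\Theta_j$ is
changed by $\phi_j$. A cycle near $S$ will then be pushed into $S$ in a short time.

\begin{proof}[Proof of Theorem \ref{T:ENR}]
Choose an invariant function $k(\sigma)\geq1$ on simplices such that
$k(\sigma)\geq j$ if $\sigma\notin A_{j-1}$, and $k(\tau)\geq k(\sigma)$ if $\tau$
is a face of $\sigma$. Give $W\x S^1$ the cell structure in which, over $\sigma$,
the circle is divided at the multiples of $2^{-k(\sigma)}$. We write the time
factor first in chains.

The top cells are the $I\x e$, where $I=[t',t]$ is an edge and $e$ is an $n$-cell.
If $t\in\Theta_j$ and $\rho_j(e)\neq0$, add to the attaching map a sphere
representing $-t\x\rho_j(e)$. Such a sphere exists in the $n$-skeleton: take the
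attaching spheres of the finitely many cells of $h\rho_j(e)$, at time $t$, and
join them to the old attaching map by arcs. We do this equivariantly. The new
attaching map can be chosen over $(U\setminus S)\x I$, where $U$ is a ball
centered in $S$ whose radius tends to zero as the cell varies.

Call the resulting locally finite free $G$-complex $W'$. Since $(U\setminus S)\x I$
is contractible, the projection extends over the new cells. We get a proper
equivariant map $\pi\colon W'\to V\x S^1$ under which the diameters of the cells
tend to zero. Put
$$Y=W'\cup(S\x S^1),$$
and extend $\pi$ by the identity to $\pi\colon Y\to D\x S^1$. The topology of $Y$ is
generated by the open sets of $W'$ and the preimages of open sets. Then $Y$ is a
compactum, and the vertex $v$ gives a nonequivariant section $s$ of $\pi$. It
remains to verify Hurewicz's conditions at a point $y\in S\x S^1$.

\vspace{0.1in}
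\noindent{\em The condition $LC^1$.} Let $\gamma$ be a map from $S^0$ or $S^1$ to a
small neighborhood of $y$. On $\gamma^{-1}(W')$, push $\gamma$ off the higher cells
into the 1-skeleton. Since cells near $S\x S^1$ are small, this extends to a small
homotopy of $\gamma$. Contracting the 1-skeleton of $EG$ in its 2-skeleton now
deforms $\gamma$, along the fibers of $\pi$, into $s(U)$ for a small ball $U$. There
it contracts.

\vspace{0.1in}
\noindent{\em Local acyclicity.} For a small closed ball $U$ about $y$, the reduced
Steenrod homology of $\pi^{-1}(U)$ is the locally finite homology of
$\pi^{-1}(U)\setminus s(U)$. So we may work with infinite cellular chains of $W'$
modulo the section. We must show that cycles supported sufficiently near $y$ bound
in any prescribed neighborhood of $y$. In degrees less than $n$, the operator $h$
provides the filling. The section has no cells of dimension $n-1$ or more, so it
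plays no further role.

An $(n+1)$-chain is a function $t\mapsto c(t)\in C_n$ in which each coordinate is a
step function, with jumps only at the vertices of its own subdivision. Put
$\psi_t=\phi_j$ for $t\in\Theta_j$, and $\psi_t=1$ at all other times. The boundary
of $c$ has a horizontal part $-\partial c(t)$ and a vertical part
\begin{equation}\label{E:boundary}
\sum_t t\x\big(\psi_t\,c(t^-)-c(t^+)\big).
\end{equation}

Suppose $c$ is a cycle supported in a short time interval. Then $c(t^\pm)\in\Z$.
The finitely many coordinates over $A_k$ start at zero. If they had a first jump,
at $t$, we would have $c(t^-)\in\Z^k$ but $\psi_tc(t^-)\notin\Z^k$. This
contradicts Lemma \ref{L:push}.$\mathbf{iii}$. As $k$ is arbitrary, $c=0$.

Finally, let $a$ be an $n$-cycle near $y$. Its horizontal part is a family $b(t)$
of $(n-1)$-cycles of $W$. Adding the boundary of $t\mapsto hb(t)$, we may assume
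that $a=\sum t\x a_t$. Here all $a_t$ lie in $\Z^j$, and $j$ is as large as we like
if $a$ is close enough to $y$. By (\ref{E:boundary}) we must solve
$$c(t^+)=\psi_t\,c(t^-)-a_t.$$
Lift time to $\bbR$ and start with $c=0$ before the support of $a$. Modulo $\Z^k$,
only finitely many $a_t$ are nonzero, and $\phi_i=1$ for $i>k$. So there is a
unique solution in $\Z/\Z^k$. Passing to the limit over $k$ gives a solution with
values in $\Z^j$. A coordinate can jump at $t$ only if it occurs in $a_t$, or in
the image of $\rho_i$ with $t\in\Theta_i$. In both cases $t$ is one of its
vertices. Thus $c$ is a chain.

Once the support of $a$ is passed, we meet $\Theta_j$ within time $2^{1-j}$, and
from then on $c\in\Z^{j+1}$. We meet $\Theta_{j+1}$ within a further time $2^{-j}$,
and so on. Hence $c$ vanishes after a total time $2^{2-j}$.

To bound the support in $D$, note that $\phi_i$ is the identity on $\Z^j$ for
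$i\leq j-2$. Any other $\phi_i$ is applied at most $2^i$ times, and each
application enlarges a support by at most $4^{-i}$. Applying this to the solution
modulo each $\Z^k$, we see that $c$ stays within
$\sum_{i\geq j-1}2^{-i}=2^{2-j}$ of the support of $a$. So $a$ bounds near $y$, and
$Y$ is an ENR.
\end{proof}

\section{The realization theorem}\label{S:proof}

We assemble the pieces for the various primes and correct the homotopy type with
finitely many free cells. Recall that attaching finitely many cells to a compact
ENR gives a compact ENR.

\begin{proof}[Proof of Theorem \ref{T:main}]
For each prime $p$ dividing $|G|$, take $S_p$ from Proposition
\ref{P:compactum}.$\mathbf{ii}$. Put $\Sigma_p=S_p\x S^1$, and let
$Y_p\supseteq\Sigma_p$ be given by Theorem \ref{T:ENR}. We have a homotopy
equivariant map $\Sigma_p\to F\x\bbT^2$. A tilde will now denote the
$\bbZ^2$-cover, so that $H^*(F;\Fp)\cong H^*(\tilde\Sigma_p;\Fp)$.

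\vspace{0.1in}
\noindent{\em Extending the map.} Let $d\geq\dim Y_p$. A homotopy equivariant map to
$F_d\x\bbT^2$ depends only on a finite skeleton of $EG$, so it extends from
$\Sigma_p$ to an invariant neighborhood. After deleting finitely many orbits of
open cells from $Y_p$, leaving a subcomplex of $Y_p\setminus\Sigma_p$, we may assume
that it extends to $Y_p$. This is still a compact ENR. The obstructions to lifting
the extension to $F$, relative to $\Sigma_p$, lie in
$H_G^{i+1}(Y_p,\Sigma_p;\pi_iF)$ for $i>d$. They vanish, because the action is free
off $\Sigma_p$. We obtain a homotopy equivariant map
$$Y_0=\coprod_pY_p\longrightarrow F\x\bbT^2.$$

\vspace{0.1in}
\noindent{\em The remaining homology is projective.} Put $\Lambda=\bbZ[G\x\bbZ^2]$, a
Noetherian ring. Take $m\geq3$ larger than the dimensions of $F$ and of a CW model
of $Y_0$. Attach finitely many free orbits of cells, of dimension at most $m$, to
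get an $m$-connected homotopy equivariant map $Y_1\to F\x\bbT^2$. The only nonzero
integral homology group of $(F\x\bbR^2,\tilde Y_1)$ is a finitely generated
$\Lambda$-module $M$ in degree $m+1$. It is free abelian, being a subgroup of the
top homology of an $m$-complex.

A Sylow $p$-subgroup $P$ acts freely on the finite dimensional space
$\tilde Y_1\setminus\tilde\Sigma_p$. Hence, for large $i$ and with coefficients in
$\Fp$,
$$H^i_P(\tilde Y_1)\cong H^i_P(\tilde\Sigma_p)\cong H^i_P(F).$$
It follows that $H^i(P;\Hom(M,\Fp))=0$ for large $i$, so $M/pM$ is free over
$\Fp P$. This holds for every $p$ dividing $|G|$. By Rim's theorem
\cite[VI.8]{Bro}, $M$ is projective over $\bbZ G$. It therefore has projective
dimension at most 2 over $\Lambda$. Attaching cells in two more dimensions replaces
$M$ by a second syzygy. Increasing $m$ by 2, we may assume that $M$ is the image of
an idempotent $e$ on $\Lambda^r$.

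\vspace{0.1in}
\noindent{\em The last circle.} Consider $Y_1\x S^1\to F\x\bbT^3$. The relative
homology of the universal covers is still $M$, and the new deck transformation $t$
acts trivially on it. There is an exact sequence
$$0\longrightarrow\Lambda[t^{\pm1}]^r\xrightarrow{\ 1-te\ }
\Lambda[t^{\pm1}]^r\longrightarrow M\longrightarrow0.$$
By the relative Hurewicz theorem, we can realize it by attaching $r$ free orbits of
$(m+1)$-cells and $r$ free orbits of $(m+2)$-cells. The result is a compact ENR $Y$
with a homotopy equivariant homotopy equivalence $Y\to F\x\bbT^3$. This proves
($\mathbf{i}$). For ($\mathbf{ii}$), take the $\bbZ^3$-cover of $Y$. The only
nontrivial stabilizers are those of the $S_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
If the universal cover $\tilde X$ is homotopy finite, apply Theorem \ref{T:main} to
the action of $\pi_1X$ on it. Conversely, suppose $X\x\bbT^3\simeq Y_{hH}$ with $Y$ a
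compact ENR and $H$ finite. A component of $Y$ has a finite cover homotopy
equivalent to $\tilde X\x\bbT^3$. So the simply connected space $\tilde X$ has
finitely generated total homology, and is homotopy finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:padic}]
For ($\mathbf{i}$), apply Proposition \ref{P:cells}, Lemma \ref{L:approx} and
Proposition \ref{P:compactum}.$\mathbf{i}$ with $G$ trivial. For ($\mathbf{ii}$),
apply Theorem \ref{T:ENR} to the trivial action of $\bbZ/p$ on $S$. Then attach
finitely many free cells of dimension at most 2 to make the ENR simply connected.
\end{proof}

\section{Examples}\label{S:examples}

The first two examples show that Theorem \ref{T:main}.$\mathbf{i}$ cannot be
simplified in the obvious ways. The third is an application.

\begin{ex}[Orbifolds are not enough]\label{E:orbifolds}
Let $\bbZ/p$ act on a simply connected compact ENR $Y$, with fixed set $\Sigma$.
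Theorem \ref{T:Lannes} and the classical localization theorem show that
$\hat\Sigma\to\hat Y^{h\bbZ/p}$ is an equivalence. So $\hat\Sigma$ is determined by
the homotopy type of $Y_{h\bbZ/p}$. It is also determined by that of
$Y_{h\bbZ/p}\x\bbT^a$: pass to the cover given by the torsion subgroup of $\pi_1$.

Let $L$ be the 4-skeleton of $(\mathbb{CP}^\infty)^3$. Then
$\pi_5\hat L=H_6((\mathbb{CP}^\infty)^3;\bbZ)\otimes\bbZ_p$. Attaching a 6-cell along
$c$ gives a simply connected $p$-profinite space $K_c$. Its cup product is the
ternary cubic form $x\mapsto\langle x^3,c\rangle$ on $H^2(K_c;\bbZ_p)$. The
$j$-invariant of this form takes continuum many values, so there are continuum many
inequivalent spaces $K_c\x S^1$.

Theorem \ref{T:padic} now gives continuum many compact stacks $[Y/(\bbZ/p)]$ whose
homotopy types remain distinct after multiplication by tori. Compact smooth
orbifolds can be triangulated, so they have only countably many homotopy types.
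Thus most of these homotopy actions are not realized by any compact smooth orbifold
or finite $G$-complex, whatever torus is allowed.
\end{ex}

\begin{ex}[The torus cannot be omitted]
Let $X$ be a finitely dominated complex with fundamental group $G=\bbZ/23$ and
nonzero finiteness obstruction \cite{Wa}. Its universal cover is homotopy finite.
Suppose that $X\simeq Y_{hG}$ for a compact ENR $Y$. A fixed point would make $BG$ a
retract of $X$, so the action is free. Then $X\simeq Y/G$ is homotopy finite by
West's theorem \cite{We}, a contradiction. We do not know whether one circle always
suffices.
\end{ex}

\begin{ex}[Cooke's and Steenrod's problems]
By \cite{Co}, a homomorphism $G\to\pi_0\operatorname{Aut}(F)$ comes from an action
on some space homotopy equivalent to $F$ exactly when it lifts to a map
$BG\to B\operatorname{Aut}(F)$. Theorem \ref{T:main} shows that asking for an ENR
adds no further obstruction. In particular, if a finitely generated $\bbZ G$-module
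is the homology of a simply connected Moore space with $G$-action, then that space
can be chosen to be an ENR. Likewise every fibration over $BG$ with fiber $S^k$,
$k\geq2$, is equivalent to the Borel construction of an action on an ENR.
\end{ex}

\end{document}
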